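\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\git}{/\!\!/}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Uns}{Uns}
\DeclareMathOperator{\Spec}{Spec}
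\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Birational geometry of Hamiltonian reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that variation of GIT quotient computes the birational model of every movable class in the image of the linearisation map, for any Hamiltonian reduction of a smooth affine symplectic variety by a reductive group. No assumption is made on the zero fibre of the moment map or on the stabilisers. It follows that every projective crepant resolution of the affinisation of a Nakajima quiver variety with generic stability parameter is again a quiver variety, for all dimension vectors and deformation parameters. We prove a conjecture of Bellamy, Craw and Schedler when the zero fibre is irreducible, and we show that it can fail otherwise. For smooth reductions of a vector space we determine exactly which projective crepant resolutions are GIT quotients. An example shows that some can be missed.
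\end{abstract}

\maketitle

\section{Introduction}

Many of the symplectic varieties studied in geometric representation theory are Hamiltonian reductions. One starts from a reductive group $G$ acting on a smooth affine symplectic variety $(M,\omega)$ with equivariant moment map $\mu\colon M\to\g^*$, and one sets $V:=\mu^{-1}(0)$. Each rational character $\theta\in\Theta:=G^\vee\otimes\QQ$ then gives a Geometric Invariant Theory (GIT) quotient
\[
X_\theta:=V\git_\theta\,G.
\]
Nakajima quiver varieties \cite{Nak} and hypertoric varieties are the best-known cases. One would like to know how the varieties obtained by changing $\theta$ compare with the birational models of $X_\theta$ supplied by Mori theory.

Bellamy, Craw and Schedler \cite[Theorem~1.1]{BCS} matched the two when $V$ is irreducible and the GIT chamber $C$ of $\theta$ satisfies three conditions \cite[Condition~3.3]{BCS}. Let $R_C$ be the union of the closed chambers that can be reached from $C$ through walls inducing small contractions on both sides. The conditions are:
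\begin{enumerate}
\item[(C1)] $X_\theta$ is normal and $\QQ$-factorial, and the linearisation map $\Theta\to\Pic(X_\theta/X_0)_\QQ$ is bijective;
\item[(C2)] at each interior wall of $R_C$, the two adjacent quotients are normal, both of their morphisms to the quotient on the wall contract a curve, and both unstable loci have codimension at least two;
\item[(C3)] each boundary wall of $R_C$ induces a contraction that is divisorial or of fibre type.
\end{enumerate}
They verified these conditions for quiver varieties such that $V$ contains a simple representation, extending \cite{BC}, and for smooth hypertoric varieties, building on work of Konno \cite{Kon}. Bellamy and Gannon \cite{BG} have since applied the criterion to the nilpotent cone.

In this paper we describe the birational geometry of $X_\theta$ without any of these conditions. The main obstacle is that the semistable loci on the two sides of a wall may be disjoint, so that GIT does not even provide a rational map between the quotients. We overcome this by letting the level of the moment map vary. The total spaces of the resulting families turn out to be isomorphic in codimension one, compatibly with the linearisation maps, and a semismallness estimate transfers this information to the central fibres.

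\subsection{The main result for Hamiltonian reductions}
Write $V^\theta$ for the $\theta$-semistable locus, and suppose that it is non-empty. We call $\theta$ \emph{regular} if $V^\zeta=V^\theta$ for all $\zeta$ near $\theta$, and \emph{generic} if every point of $V^\theta$ is stable. Generic characters are regular, but they need not exist, whereas regularity can fail only on finitely many hyperplanes.

Fix a regular $\theta$. Let $X$ be the normalisation of an irreducible component of $X_\theta$, and set $Y:=\Spec H^0(X,\cO_X)$. Descent defines the \emph{linearisation map} $L\colon\Theta\to\Pic(X)_\QQ$. We put
\[
R:=\{\eta\in\Theta\mid L(\eta)\in\Mov(X/Y)\}.
\]
For every $\eta\in\Theta$ we construct a normal variety $\tX_\eta$, projective and birational over $Y$, with a finite morphism $\tX_\eta\to X_\eta$ (Proposition~\ref{prop:models}). For regular $\eta$ it is the normalisation of an irreducible component of $X_\eta$, and $\tX_\theta=X$.

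\begin{thm}\label{thm:main}
Let $G$ be any reductive group, $M$ any smooth affine Hamiltonian $G$-variety, and $\theta$ any regular character.
\begin{enumerate}
\item[(i)] The cone $R$ is rational polyhedral. For every $\eta\in R$, the section ring of $L(\eta)$ is finitely generated, and the birational model that it defines is $\tX_\eta$.
\item[(ii)] For $\eta\in R$, the map $X\dashrightarrow\tX_\eta$ is an isomorphism in codimension one if and only if $\eta$ lies in the interior of $R$.
\item[(iii)] Suppose that $X$ is $\QQ$-factorial and that $L$ maps onto $\Pic(X/Y)_\QQ$. Then $X$ is a Mori Dream Space over $Y$ with movable cone $L(R)$, and its $\QQ$-factorial small birational models are the varieties $\tX_\zeta$ for regular $\zeta\in R$.
\end{enumerate}
\end{thm}

When $\theta$ is generic, $X$ has finite quotient singularities, so surjectivity of $L$ is the only hypothesis in (iii).

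\subsection{The conjecture of Bellamy, Craw and Schedler}
Let $M=T^*N$ for a representation $N$ of $G$. Conjecture~1.7 of \cite{BCS} predicts that (C2) and (C3) hold whenever $\theta$ is generic, $X_\theta\to X_0$ is a crepant resolution and the linearisation map is bijective. When $V$ is irreducible, which is the setting in which (C1)--(C3) are formulated, we prove considerably more.

\begin{thm}\label{thm:conj}
Let $M$ be any smooth affine Hamiltonian $G$-variety such that $V$ is irreducible, and let $\theta$ lie in a GIT chamber $C$. Then:
\begin{enumerate}
\item[(i)] $X_\theta$ is normal, $\QQ$-factorial and birational over $X_0$, and $\tX_\eta$ is the normalisation of $X_\eta$ for all $\eta\in\Theta$;
\item[(ii)] $R_C=R$, and conditions \textup{(C2)} and \textup{(C3)} hold;
\item[(iii)] if $V$ contains a $G$-fixed point, then the linearisation map in \textup{(C1)} is injective.
\end{enumerate}
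In particular, \cite[Conjecture~1.7]{BCS} is true when $V$ is irreducible.
\end{thm}

\subsection{The Namikawa--Weyl group}
For linear actions we can also identify the quotients for characters outside $R$. This extends \cite[Proposition~4.12]{BCS}, and it is analogous to the description of wall crossing for moduli spaces on K3 surfaces by Bayer and Macr\`i \cite{BM}.

\begin{thm}\label{thm:weyl}
Let $M$ be a symplectic representation of $G$ with its quadratic moment map. Suppose that $\theta$ is generic and $X$ is smooth, and let $W$ be the Namikawa--Weyl group of $Y$. For every $\eta\in\Theta$, the variety $\tX_\eta$ is the model of $X$ defined by the unique class of $\Mov(X/Y)$ in the orbit $W\cdot L(\eta)$. Hence a projective crepant resolution of $Y$ is of the form $\tX_\eta$ if and only if its ample cone meets $W\cdot L(\Theta)$.
\end{thm}

The idea of comparing resolutions through the total spaces of their deformations comes from Namikawa \cite{Nam15}, who used the universal Poisson deformation of a conical symplectic resolution. His results enter only in the proof of Theorem~\ref{thm:weyl}. Kotani \cite{Kot} has recently used the periods of linear reductions to classify hyperk\"ahler metrics, assuming a free action, a non-empty stable locus and Kirwan surjectivity.

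\subsection{Application to quiver varieties}
Take a finite graph with vertex set $I$, possibly with loops, vectors $\bv,\bw\in\mathbb{N}^I$ with $\bw\neq0$, and $\lambda\in\CC^I$. Let $\M_{\lambda,\theta}(\bv,\bw)$ be the Nakajima quiver variety at level $\lambda$.

\begin{thm}\label{thm:quiver}
Let $\bv$, $\bw$ and $\lambda$ be arbitrary. Let $X=\M_{\lambda,\theta}(\bv,\bw)$ for a generic $\theta$, and let $Y$ be its affinisation. Then every projective crepant resolution of $Y$ is a quiver variety $\M_{\lambda,\zeta}(\bv,\bw)$ with $\zeta\in R$ generic, and every projective crepant partial resolution of $Y$ is $\tX_\eta$ for some $\eta\in R$.
\end{thm}

We have $Y=\M_{\lambda,0}(\bv,\bw)$ whenever $X\to\M_{\lambda,0}(\bv,\bw)$ is birational, because the target is normal \cite{CB}. Thus Theorem~\ref{thm:quiver} removes from \cite[Corollaries~1.4 and~4.7]{BCS} the assumptions that $\lambda=0$ and that a simple representation exists. For $\lambda=0$, Theorem~\ref{thm:weyl} tells us which parameters give the same resolution; the group $W$ in this case was studied by Wu \cite{Wu}.

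\subsection{Optimality of the hypotheses}
Section~\ref{sec:examples} contains two examples with $M=T^*N$, in each of which $G$ is connected and $X_\theta\to X_0$ is a crepant resolution. In the first, $V$ is reducible, (C1) holds and (C2) fails. So \cite[Conjecture~1.7]{BCS}, whose statement does not mention irreducibility, is false if reducible $V$ are allowed. In the second, $V$ is irreducible, but only four of the six projective crepant resolutions of $X_0$ are GIT quotients. So surjectivity of $L$ cannot be dropped from Theorem~\ref{thm:main}(iii).

\medskip
\noindent\textbf{Notation.} We work over $\CC$. Varieties are irreducible, and preimages under $\mu$ carry the reduced scheme structure. Picard groups are written additively.

\section{Background}

\subsection{Birational geometry}
Let $X\to Y$ be a projective birational morphism of normal varieties, with $Y$ affine, and let $\Pic(X/Y)$ be the quotient of $\Pic(X)$ by the image of $\Pic(Y)$. A class $D\in\Pic(X)_\QQ$ is \emph{movable} if its stable base locus has codimension at least two. The cone $\Mov(X/Y)\subseteq N^1(X/Y)$ is the closure of the cone of movable classes. When the section ring of a multiple of $D$ is finitely generated, its Proj is the \emph{model} $X(D)$. We use three elementary facts.
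\begin{enumerate}
\item[(B1)] If $D\in\Mov(X/Y)$ and $A$ is ample, then $D+A$ is movable. Indeed, $D+A-D'$ is ample for a movable $D'$ numerically close to $D$.
\item[(B2)] If an isomorphism in codimension one takes $D$ to a $\QQ$-Cartier class $D'$, then $D$ and $D'$ have the same section ring, and $D$ is movable if and only if $D'$ is.
\item[(B3)] A proper curve on which $D$ has negative degree lies in the stable base locus of $D$.
\end{enumerate}
By Zariski's Main Theorem, a projective birational morphism $\tau$ of normal varieties has connected fibres, and its exceptional locus $\Exc(\tau)$ is the union of the curves that it contracts. We call $\tau$ \emph{small} if $\Exc(\tau)$ contains no divisor, and \emph{divisorial} otherwise. For relative Mori Dream Spaces we follow \cite{HK} and \cite[Corollary~3.16]{BCS}.

\subsection{GIT quotients and the linearisation map}
For $x\in M$, set $\Omega_x:=\{\eta\in\Theta\mid x\in M^\eta\}$. Choose finitely many semi-invariants that generate the algebra spanned by all semi-invariants on $M$. Then $\Omega_x$ is the cone spanned by the weights of those generators that do not vanish at $x$, so only finitely many cones occur. Let $\Theta_x\subseteq\Theta$ be the subspace spanned by the characters that are trivial on the identity component $G_x^\circ$ of the stabiliser. Clearly $\Omega_x\subseteq\Theta_x$. Moreover,
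\begin{equation}\label{eq:closed}
\Omega_x+\QQ\eta=\Theta_x\quad\text{if $Gx$ is a closed orbit of $M^\eta$.}
\end{equation}
To see this, let $s$ be a semi-invariant whose weight is a positive multiple of $\eta$, with $s(x)\ne0$. A character trivial on $G_x$ is the weight of a non-zero semi-invariant function on $Gx$. By reductivity this function extends to a semi-invariant on the affine open set $M_s$, and we clear denominators.

By \eqref{eq:closed}, the character $\theta$ is interior to $\Omega_x$ whenever $x$ is $\theta$-stable. Hence generic characters are regular. If $\theta$ is generic, then $\mu$ is a submersion along $V^\theta$, so $X_\theta$ has finite quotient singularities.

Fix a finite set of linear hyperplanes in $\Theta$ such that each $\Omega_x$ is an intersection of closed half-spaces bounded by them. We call the open chambers of this arrangement \emph{cells}, and we say that $\zeta$ is \emph{general} if it lies in a cell. We write $\zeta\geq\eta$ if $\zeta$ is general and $\eta$ lies in the closure of its cell; in this case $M^\zeta\subseteq M^\eta$. If $\zeta$ is general and $x\in M^\zeta$, then $\Omega_x$ contains a cell, so
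\begin{equation}\label{eq:trivial}
\text{every character of $G$ is trivial on $G_x^\circ$.}
\end{equation}
By Kempf's descent lemma, each $\chi\in\Theta$ therefore defines a class in $\Pic(M\git_\zeta\,G)_\QQ$, depending linearly on $\chi$. If $\zeta\geq\eta$, then the class of $\eta$ is the pullback of an ample class on $M\git_\eta\,G$. All of our linearisation maps are obtained from this one by pullback.

A small perturbation of a regular character changes neither $X$ nor $L$. We may therefore assume that \emph{$\theta$ is general}.

\subsection{Symplectic slices}
We use the symplectic slice theorem of Losev \cite{Los}; see also Mayrand \cite{May}. An open set is \emph{saturated} if it is the preimage of an open set in the quotient.

\begin{thm}[Losev]\label{thm:slice}
Let $x$ be a point of a smooth affine Hamiltonian $G$-variety such that $Gx$ is closed and $\mu(x)=0$. Let $H=G_x$, and let $S=(\g x)^\omega/\g x$, with quadratic moment map $\mu_S\colon S\to\h^*$. Fix an $H$-stable splitting $\g^*=\h^\perp\oplus\h^*$. Then a saturated analytic neighbourhood of $x$ is isomorphic, as a Hamiltonian $G$-manifold, to a saturated neighbourhood of $[1,0,0]$ in $G\times_H(\h^\perp\times S)$. The moment map of this model is $[g,\alpha,s]\mapsto g(\alpha+\mu_S(s))$, and its symplectic form restricts on $\{[1,0,s]\mid s\in S^H\}$ to that of $S^H$.
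\end{thm}

We also use Luna's stratification \cite{Lun}: a good quotient of a smooth variety is a finite union of locally closed strata, indexed by the conjugacy class of the stabiliser of the closed orbit.

\section{Reconstructing birational models by GIT}

\subsection{Varying the level of the moment map}
Differentiation embeds $\z:=\Theta\otimes\CC$ in $(\g^*)^G$. For $\eta\in\Theta$, put
\[
\cX_\eta:=\mu^{-1}(\z)\git_\eta\,G.
\]
The moment map induces a morphism $p\colon\cX_\eta\to\z$. It factors through $\cX_0$, and its reduced zero fibre is $X_\eta$.

\begin{lem}\label{lem:level}
There are non-zero affine-linear functions $h_1,\dots,h_k$ on $\z$ with the following property. If $\z^\circ\subseteq\z$ is the locus where no $h_i$ vanishes, then every point of $\mu^{-1}(\z^\circ)$ is $\eta$-semistable for all $\eta\in\Theta$.
\end{lem}

\begin{proof}
Fix a maximal torus $T$ of $G$. Only finitely many subtori $A\subseteq T$ have the form $T_y^\circ$ with $y\in M$. The moment map $M\to\mathfrak a^*$ of such a subtorus has zero differential along $M^A$, so it takes finitely many values there. If the restriction map $\z\to\mathfrak a^*$ is non-zero, it follows that $\mu(M^A)\cap\z$ lies in finitely many affine hyperplanes. Let the $h_i$ be equations for all of these hyperplanes.

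Let $x\in\mu^{-1}(\z^\circ)$. Choose $y$ in the closed orbit of $\overline{Gx}$ such that $T_y^\circ$ is a maximal torus of $G_y$. Since $\mu(y)=\mu(x)\in\z^\circ$, every character of $G$ is trivial on $T_y^\circ$, and hence on $G_y^\circ$. Now \eqref{eq:closed} with $\eta=0$ gives $\Theta=\Omega_y\subseteq\Omega_x$.
\end{proof}

Thus all the $\cX_\eta$ contain the same open subset $\cX^\circ:=p^{-1}(\z^\circ)$.

\begin{lem}\label{lem:product}
Let $\zeta$ be general, let $z\in\cX_\zeta$, and let $x$ lie in the closed orbit over $z$. Put $H=G_x$, and write the symplectic slice at $x$ as $S=S^H\oplus S'$. Then the analytic germ of $p$ at $z$ is isomorphic to the germ at $(p(z),0,0)$ of the projection
\[
\z\times S^H\times\big(\mu_{S'}^{-1}(0)\git H\big)\longrightarrow\z.
\]
The stabiliser type of a point depends only on its third coordinate, and it is that of $z$ exactly when this coordinate is zero.
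\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:slice} to a saturated affine neighbourhood of $x$ in $M^\zeta$, with moment map $\mu-\mu(x)$. By \eqref{eq:trivial} we have $\z\subseteq\h^\perp$. Hence $g(\alpha+\mu_S(s))$ lies in $\z$ if and only if $\alpha\in\z$ and $\mu_S(s)=0$. The preimage of $\z$ in the model is therefore $\z\times S^H\times(G\times_H\mu_{S'}^{-1}(0))$. Taking the quotient by $G$ gives both statements.
\end{proof}

\subsection{Semismallness}
Symplectic resolutions are semismall by a theorem of Kaledin \cite{Kal}; for morphisms of quiver varieties, see \cite[Appendix]{BC}. We need a version that assumes nothing about singularities. The proof rests on the familiar fact that an invariant form on an attracting set is pulled back from the fixed locus. Let $\pi\colon M\to M\git G$ be the quotient map.

\begin{lem}\label{lem:rank}
Let $\lambda\in\z$, and let $Z\subseteq\mu^{-1}(\lambda)$ be a subvariety. The generic rank of $\omega|_Z$ is at most $\dim\pi(Z)$.
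\end{lem}

\begin{proof}
We may assume that $G$ is connected. Replacing $Z$ by $\overline{GZ}$ preserves $\dim\pi(Z)$. It does not decrease the generic rank, because $Z$ meets the smooth locus of $\overline{GZ}$. So assume that $Z$ is closed and $G$-stable. Note that $\g z$ is $\omega$-orthogonal to $\ker d_z\mu$, and hence to the tangent space at $z$ of any subvariety of $\mu^{-1}(\lambda)$.

For a one-parameter subgroup $\rho$ of a fixed maximal torus, let $Z_\rho$ be the set of $z\in Z$ such that $\lim_{t\to0}\rho(t)z$ exists and has closed $G$-orbit. This set is constructible, since the union of the closed orbits is constructible by Luna's stratification. The Hilbert--Mumford theorem \cite[Theorem~1.4]{Kem} gives $Z=\bigcup_\rho GZ_\rho$. The union is countable, so for some $\rho$ there is a smooth locally closed subvariety $Z'\subseteq Z_\rho$ such that $G\times Z'\to Z$ is dominant. At a general point $z\in Z'$ we have $T_zZ=T_zZ'+\g z$. Hence $\omega|_Z$ and $\omega|_{Z'}$ have the same generic rank.

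The maps $a_t(z)=\rho(t)z$ extend to a morphism $\mathbb{A}^1\times Z'\to M$. We have $a_t^*\omega=\omega|_{Z'}$ for $t\neq0$, and hence also for $t=0$. So it suffices to bound the rank of $\omega$ on a smooth subvariety $Z''\subseteq Z$ that is dense in $a_0(Z')$. All points of $Z''$ have closed orbits, so each fibre of $\pi|_{Z''}$ lies in a single orbit. By generic smoothness, the kernel of $d(\pi|_{Z''})$ at a general point $z$ lies in $\g z$, and hence in the radical of $\omega|_{Z''}$. The rank is therefore at most $\dim\pi(Z'')\leq\dim\pi(Z)$.
\end{proof}

\begin{prop}\label{prop:semismall}
Let $\zeta$ be general, let $Z$ be an irreducible component of a fibre $p^{-1}(\lambda)\subseteq\cX_\zeta$, and let $E\subseteq Z$ be a closed subvariety of codimension $c$. Then the image of $E$ in $\cX_0$ has dimension at least $\dim Z-2c$.
\end{prop}

\begin{proof}
A dense open subset of $E$ is smooth and lies in one Luna stratum. Apply Lemma~\ref{lem:product} at a point of this subset. The germ of $E$ then lies in $S^H$. Every local branch of the fibre contains $S^H$, so $\dim S^H\leq\dim Z$. By Theorem~\ref{thm:slice}, the germ of $E$ lifts to a connected complex submanifold $\Gamma$ of $M$, contained in $\mu^{-1}(\lambda)$, on which $\omega$ has rank at least
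\[
2\dim E-\dim S^H\geq\dim Z-2c.
\]
The Zariski closure of $\Gamma$ is irreducible, and its smooth locus meets $\Gamma$. So the same bound holds for the generic rank of $\omega$ on this closure. Since $\pi$ maps the closure into the image of $E$, the result follows from Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Comparing the families}
For $\eta\in\Theta$, let $\cZ_\eta$ be the normalisation of the closure of $\cX^\circ$ in $\cX_\eta$. It is a disjoint union of normal varieties, and we again write $p\colon\cZ_\eta\to\z$. If $\zeta\geq\eta$, there are projective morphisms
\[
\cZ_\zeta\longrightarrow\cZ_\eta\longrightarrow\cZ_0.
\]
They are isomorphisms over $\z^\circ$, so they are surjective with connected fibres.

Let $\zeta$ be general. By Lemma~\ref{lem:product}, $\cX^\circ$ is dense in $\cX_\zeta$. Normalisation commutes with analytification and with taking the product with a manifold. Hence $p\colon\cZ_\zeta\to\z$ is locally a product with normal fibre, and its fibres are the normalisations of those of $\cX_\zeta\to\z$. In particular, $X$ is a connected component of the zero fibre of $\cZ_\theta$.

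Let $F_0$ be the connected component of the zero fibre of $\cZ_0$ that contains the image of $X$. Let $F_\eta\subseteq\cZ_\eta$ be its preimage, with the reduced structure. This is a connected component of the zero fibre of $\cZ_\eta$. We define
\[
\tX_\eta:=\text{the normalisation of }F_\eta.
\]
By construction, $\tX_\eta$ is finite over $X_\eta$.

\begin{prop}\label{prop:models}
Each $\tX_\eta$ is irreducible, and it is projective and birational over $\tX_0=Y$. If $\zeta\geq\eta$, then variation of GIT quotient induces a projective birational morphism $\tau\colon\tX_\zeta\to\tX_\eta$ over $Y$. If $\eta$ is regular, then $\tau$ is an isomorphism and $\tX_\eta$ is the normalisation of an irreducible component of $X_\eta$.
\end{prop}

\begin{proof}
Given $\eta$, choose $\zeta\geq\eta$. Then $F_\zeta=\tX_\zeta$ is the normalisation of an irreducible component of $X_\zeta$. The morphisms $F_\zeta\to F_\eta\to F_0$ are surjective, so $F_\eta$ and $F_0$ are irreducible. Both morphisms have connected fibres, and both are generically finite by Proposition~\ref{prop:semismall} with $c=0$. Hence they are birational. Taking $\zeta=\theta$ shows that the normal affine variety $\tX_0$ is $Y$. If $\eta$ is regular, then $X_\zeta=X_\eta$. In this case $\tau$ is finite, and hence an isomorphism.
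\end{proof}

\begin{lem}\label{lem:independent}
Let $\zeta$ be general. If $\theta$ is generic, then so is $\zeta$. If $X$ is smooth, then so is $\tX_\zeta$.
\end{lem}

\begin{proof}
Let $\Sigma_\zeta\subseteq\cZ_\zeta$ be either the singular locus, or the locus where the closed orbit has infinite stabiliser. This set is closed, and it is locally a product with $\z$ by Lemma~\ref{lem:product}. It is therefore the closure of its part over $\z^\circ$, and that part does not depend on $\zeta$. By properness, the image of $\Sigma_\zeta$ in $\cZ_0$ does not depend on $\zeta$. So whether $\Sigma_\zeta$ meets $F_\zeta$, or the whole zero fibre, does not depend on $\zeta$ either.
\end{proof}

For general $\zeta$, write $\cL_\zeta\colon\Theta\to\Pic(\cZ_\zeta)_\QQ$ and $L_\zeta\colon\Theta\to\Pic(\tX_\zeta)_\QQ$ for the linearisation maps. Thus $L_\theta=L$.

\begin{prop}\label{prop:small}
Let $\zeta$ be general.
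\begin{enumerate}
\item[(i)] Every prime divisor of $\cZ_\zeta$ disjoint from $p^{-1}(\z^\circ)$ is a union of connected components of fibres of $p$.
\item[(ii)] The morphism $\cZ_\zeta\to\cZ_0$ is small.
\item[(iii)] There is an open neighbourhood $U$ of $F_0$ in $\cZ_0$ such that, for each $\chi\in\Theta$, the pushforward of $\cL_\zeta(\chi)$ to $\Cl(U)_\QQ$ is independent of $\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
By the local product structure, the subscheme $\{h_i=0\}$ of $\cZ_\zeta$ is normal. It is therefore reduced, and its irreducible components are its connected components. This gives (i).

By Proposition~\ref{prop:semismall} with $c=0$, each connected component of a fibre of $p$ contains a point at which $\cZ_\zeta\to\cZ_0$ is quasi-finite. So no divisor as in (i) is exceptional. The morphism is an isomorphism over $\z^\circ$, and (ii) follows.

For (iii), start from the connected component of $\cZ_0$ that contains $F_0$. For each $i$, delete those connected components of $\{h_i=0\}$ that do not contain $F_0$; they are disjoint from $F_0$. Call the result $U$. Since $\cZ_\zeta\to\cZ_0$ has connected fibres, the divisor of $h_i$ on the preimage of $U$ is either zero or prime. By (ii), the same holds on $U$. Thus every prime divisor of $U$ disjoint from $U^\circ:=U\cap p^{-1}(\z^\circ)$ is principal, and $\Cl(U)\to\Cl(U^\circ)$ is injective. Over $U^\circ$, the class $\cL_\zeta(\chi)$ is obtained by descent from $\mu^{-1}(\z^\circ)$, so it is independent of $\zeta$.
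\end{proof}

\subsection{Wall crossing}
Suppose that $\zeta_-\geq\eta$ and $\zeta_+\geq\eta$, and consider the morphisms $\tau_\pm\colon\tX_{\zeta_\pm}\to\tX_\eta$. We allow $V^{\zeta_-}$ and $V^{\zeta_+}$ to be disjoint.

\begin{prop}\label{prop:wall}
There is a closed subset $B\subset\tX_\eta$ such that $\Exc(\tau_\pm)=\tau_\pm^{-1}(B)$. The resulting isomorphism
\[
\tX_{\zeta_-}\setminus\Exc(\tau_-)\cong\tX_{\zeta_+}\setminus\Exc(\tau_+)
\]
identifies $L_{\zeta_-}(\chi)$ with $L_{\zeta_+}(\chi)$ for all $\chi\in\Theta$. Moreover, $\tau_-$ is small if and only if $\tau_+$ is small.
\end{prop}

\begin{proof}
We work over the open set $U$ of Proposition~\ref{prop:small}. The morphisms $\sigma_\pm\colon\cZ_{\zeta_\pm}\to\cZ_\eta$ and $\cZ_\eta\to\cZ_0$ are small. So $\cL_{\zeta_-}(\chi)$ and $\cL_{\zeta_+}(\chi)$ push forward to the same class $\cL(\chi)\in\Cl(\cZ_\eta)_\QQ$. Let $\mathcal B_\pm\subset\cZ_\eta$ be the closed set over which $\sigma_\pm$ has fibres of positive dimension.

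Away from $\mathcal B_-$, the morphism $\sigma_-$ is an isomorphism, so $\cL(\zeta_+)$ is $\QQ$-Cartier there. Its pullback along $\sigma_+$ equals $\cL_{\zeta_+}(\zeta_+)$, because the two agree in codimension one. This class is ample, so $\sigma_+$ has finite fibres away from $\mathcal B_-$. Hence $\mathcal B_+\subseteq\mathcal B_-$, and equality holds by symmetry. Over the complement, $\sigma_+^{-1}\sigma_-$ is an isomorphism that identifies $\cL_{\zeta_-}(\chi)$ with $\cL_{\zeta_+}(\chi)$.

The normalisation $\tX_\eta\to F_\eta$ is bijective, since $F_{\zeta_\pm}\to F_\eta$ has connected fibres. The fibres of $\tau_\pm$ are therefore fibres of $\sigma_\pm$. Taking $B$ to be the preimage of $\mathcal B_\pm$ gives the first two statements.

Let $n=\dim X$. If $\tau_-$ is small, then $\dim B\leq n-3$. By Proposition~\ref{prop:semismall} with $c=1$, every prime divisor of $\tX_{\zeta_+}$ has image of dimension at least $n-2$ in $\cX_0$, so it cannot lie over $B$. Thus $\tau_+$ is small. The converse holds by symmetry.
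\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a general character $\zeta$, or its cell, \emph{good} if the birational map $X\dashrightarrow\tX_\zeta$ over $Y$ is an isomorphism in codimension one that identifies $L$ with $L_\zeta$. Proposition~\ref{prop:wall} gives:
\begin{equation}\label{eq:step}
\text{if $\zeta_\pm\geq\eta$, $\zeta_-$ is good and $\tau_-$ is small, then $\zeta_+$ is good.}
\end{equation}

We claim that $R$ is the union of the closures of the good cells. If $\zeta$ is good, then $L(\zeta)$ is movable by (B2), because $L_\zeta(\zeta)$ is ample. This gives one inclusion.

Conversely, let $\eta\in R$. For small rational $\epsilon>0$, the character $\zeta=\eta+\epsilon\theta$ satisfies $\zeta\geq\eta$, and $L(\zeta)$ is movable by (B1). The segment from $\theta$ to $\zeta$ contains finitely many non-general points $\eta_1,\dots,\eta_r$, listed in order. Choose general points $\theta=\zeta_0,\zeta_1,\dots,\zeta_r$ on the segment with $\eta_i$ between $\zeta_{i-1}$ and $\zeta_i$, so that $\zeta_r$ lies in the cell of $\zeta$. Suppose that $\zeta_{i-1}$ is good, and let $\ell$ be a curve contracted by $\tau\colon\tX_{\zeta_{i-1}}\to\tX_{\eta_i}$. The linear function $\chi\mapsto L_{\zeta_{i-1}}(\chi)\cdot\ell$ is positive at $\zeta_{i-1}$ and zero at $\eta_i$, so it is negative at $\zeta$. By (B3), $\Exc(\tau)$ lies in the stable base locus of $L_{\zeta_{i-1}}(\zeta)$, and this class is movable by (B2). Thus $\tau$ is small, and $\zeta_i$ is good by \eqref{eq:step}. By induction $\zeta$ is good, which proves the claim.

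(i) The convex cone $R$ is a finite union of rational polyhedral cones, so it is rational polyhedral. Given $\eta\in R$, choose a good $\zeta\geq\eta$. The class $L_\zeta(\eta)$ is the pullback of an ample class along $\tau\colon\tX_\zeta\to\tX_\eta$, and $\tau_*\cO=\cO$. Its section ring is therefore finitely generated, with model $\tX_\eta$. Now apply (B2).

(ii) With the same notation, we must show that $\tau$ is small exactly when $\eta$ is interior to $R$. If $\tau$ is small, then \eqref{eq:step} shows that every cell whose closure contains $\eta$ is good, so $\eta$ is interior. If $\eta$ is interior, then so is $\eta'=\eta-\epsilon\zeta$ for small $\epsilon>0$. Since $\eta'-\delta\theta\in R$ for small $\delta>0$, the class $L_\zeta(\eta')$ is movable by (B1) and (B2). It is negative on every curve contracted by $\tau$, so $\tau$ is small by (B3).

(iii) Let $\zeta$ be good. Every rational Weil divisor class on $\tX_\zeta$ is the sum of some $L_\zeta(\chi)$ and a class pulled back from $\Pic(Y)_\QQ$, because this holds on $X$. So $\tX_\zeta$ is $\QQ$-factorial, and $L_\zeta$ maps onto $\Pic(\tX_\zeta/Y)_\QQ$.

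Suppose that $L_\zeta(\eta)$ is nef. For small $\epsilon>0$, put $\zeta'=\eta+\epsilon\zeta$, so that $\zeta'\geq\eta$. Then $L_\zeta(\zeta')$ is ample, so $\zeta'\in R$ is good and $\tX_{\zeta'}=X(L(\zeta'))=\tX_\zeta$. It follows that the nef cone of $\tX_\zeta$ is the image of a finite union of closed cells, and that it consists of semiample classes. In particular, a numerically trivial class is semiample, so a multiple of it is pulled back from $Y$. Hence $\Pic(X/Y)_\QQ=N^1(X/Y)$. By the claim, $\Mov(X/Y)=L(R)$ is the union of these finitely many nef cones. Thus $X$ is a Mori Dream Space over $Y$.

Finally, let $X'$ be a $\QQ$-factorial small birational model. Its ample cone is open, so it contains $L(\zeta)$ for some general $\zeta\in R$. Then $X'=\tX_\zeta$ by (i). Regular characters in $R$ give no further varieties, by Proposition~\ref{prop:models}.
\end{proof}

\begin{cor}\label{cor:crepant}
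Suppose that $X\to Y$ is a crepant resolution and that $L$ maps onto $\Pic(X/Y)_\QQ$. Let $Z\to Y$ be a projective crepant birational morphism with $Z$ normal. Then $Z\cong\tX_\eta$ over $Y$ for some $\eta\in R$. If $Z$ is smooth, then $\eta$ may be taken to be general.
\end{cor}

\begin{proof}
Every prime divisor of $Z$ has discrepancy zero over the smooth variety $X$, so it appears on $X$. Thus $X\dashrightarrow Z$ is a birational contraction. Pull a very ample class on $Z$ back to a common resolution, and push it forward to a class $D$ on $X$. Then $D$ is movable and has the same section ring, so $Z=X(D)$. Now apply Theorem~\ref{thm:main}(i). If $Z$ is smooth, then by symmetry it is a small birational model of $X$, and the last step of the proof above applies.
\end{proof}

\section{Irreducible zero fibres}

\subsection{The unstable locus}
Suppose that $\zeta_\pm\geq\eta$, and that $\eta$ is the midpoint of $\zeta_-$ and $\zeta_+$. For sufficiently divisible $m>0$, semi-invariants on $M$ of weight $m\zeta_+$ define sections of $L_{\zeta_-}(m\zeta_+)$. Let $\Delta\subseteq\tX_{\zeta_-}$ be the common zero locus of all these sections.

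\begin{prop}\label{prop:dichotomy}
Either $\Delta=\tX_{\zeta_-}$ or $\Delta=\Exc(\tau_-)$.
\end{prop}

\begin{proof}
The class $L_{\zeta_-}(\zeta_+)=L_{\zeta_-}(2\eta-\zeta_-)$ is negative on the curves contracted by $\tau_-$, so $\Exc(\tau_-)\subseteq\Delta$.

Suppose that $\Delta\neq\tX_{\zeta_-}$, and let $x_-\in\tX_{\zeta_-}\setminus\Exc(\tau_-)$. By the proof of Proposition~\ref{prop:wall}, the map $\cZ_{\zeta_-}\dashrightarrow\cZ_{\zeta_+}$ is an isomorphism near $x_-$. Let $x_+$ be the image of $x_-$. A semi-invariant $s$ of weight $m\zeta_+$ defines sections $s_\pm$ of $\cL_{\zeta_\pm}(m\zeta_+)$ whose zero loci agree over $\z^\circ$. For $m$ sufficiently divisible and $s$ outside two proper subspaces, we have $s_+(x_+)\neq0$, and $s_-$ does not vanish identically on $\tX_{\zeta_-}$.

Suppose that $s_-(x_-)=0$. Then $s_-$ vanishes on a prime divisor of $\cZ_{\zeta_-}$ through $x_-$. This divisor is disjoint from $p^{-1}(\z^\circ)$, since otherwise $s_+(x_+)=0$. By Proposition~\ref{prop:small}(i) it contains $\tX_{\zeta_-}$, a contradiction. Hence $x_-\notin\Delta$.
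\end{proof}

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(i) Every $V^\eta$ is non-empty by Proposition~\ref{prop:models}, and every general $\zeta$ is generic by Lemma~\ref{lem:independent}. So the closed GIT chambers cover $\Theta$. For general $\zeta$, the quotient $X_\zeta$ is irreducible with finite quotient singularities. Hence it is normal and $\QQ$-factorial, and it equals $\tX_\zeta$.

Choose non-zero semi-invariants $s,s'$ on $V$ of weights $\pm m\zeta$, with $m>0$. The invariant $ss'$ is non-zero because $V$ is irreducible, and $X_\zeta\to X_0$ is an isomorphism over the locus $ss'\neq0$. If $\zeta\geq\eta$, it follows that the dominant morphism $X_\zeta\to X_\eta$ is birational. So the finite morphism $\tX_\eta\to X_\eta$ is the normalisation.

(ii) Let $\eta$ lie in the relative interior of a wall between chambers $C_\pm$. Choose $\zeta_\pm\in C_\pm$ with $\zeta_\pm\geq\eta$ and with midpoint $\eta$. The unstable locus $\Uns(\tau_-)\subseteq X_{\zeta_-}$ consists of the orbits that are not $\eta$-stable. By \cite[Lemma~2.4]{BCS}, it equals $(V^{\zeta_-}\setminus V^{\zeta_+})/G=\Delta$. This is a proper subset because $V$ is irreducible. Proposition~\ref{prop:dichotomy} and symmetry now give
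\begin{equation}\label{eq:unsexc}
\Uns(\tau_\pm)=\Exc(\tau_\pm).
\end{equation}
The morphism $X_{\zeta_\pm}\to X_\eta$ is an isomorphism away from $\Uns(\tau_\pm)$, so it has the same exceptional locus as $\tau_\pm$.

Since $V^{\zeta_-}\neq V^{\zeta_+}$, one of the loci \eqref{eq:unsexc} is non-empty. By Proposition~\ref{prop:wall}, both $\tau_-$ and $\tau_+$ contract a curve, and they are both small or both divisorial.

By Theorem~\ref{thm:main}(ii), the boundary of $R$ contains no generic character, so $R$ is a union of closed chambers. By the same result, its interior walls are small and its boundary walls are divisorial. Hence $R=R_C$ and (C3) holds. At an interior wall the loci \eqref{eq:unsexc} have codimension at least two, which gives (C2).

(iii) A fixed point makes $\overline C$ strongly convex \cite[Lemma~3.21]{BCS}. If the linearisation map had a non-zero kernel, we could move $\theta$ along the kernel to a point $\eta$ in a wall of $C$, and $L(\eta)$ would be ample. But by (ii) there is a curve on which the classes from this wall have degree zero.
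\end{proof}

\section{Linear actions and quiver varieties}

\subsection{The Namikawa--Weyl group}
Let $X\to Y$ be a projective crepant resolution of a conical symplectic singularity, and put $\mathfrak P:=H^2(X,\CC)$. We use the following results of Namikawa \cite{Nam10,Nam11}, in the form given in \cite[\S\S1--2]{Nam15}.
\begin{enumerate}
\item[(N1)] We have $\Pic(X)_\QQ\cong N^1(X/Y)\cong H^2(X,\QQ)$. Any other projective crepant resolution $X'$ is isomorphic to $X$ in codimension one, and this identifies $H^2(X',\CC)$ with $\mathfrak P$.
\item[(N2)] The period map identifies the base of the universal Poisson deformation of $X'$ with $\mathfrak P$. The affinisation of this deformation is pulled back from the universal Poisson deformation of $Y$ along the quotient map $q\colon\mathfrak P\to\mathfrak P/W$ by a finite reflection group $W$. The map $q$ does not depend on $X'$.
\end{enumerate}
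In addition, $\Mov(X/Y)$ is a closed Weyl chamber for $W$ by \cite[Proposition~2.17]{BPW}.

\begin{prop}\label{prop:weyl}
Under the hypotheses of Theorem~\ref{thm:weyl}, let $\zeta$ be general. Then $\tX_\zeta\to Y$ is a projective crepant resolution of a conical symplectic singularity, and $L_\zeta=w\circ L$ for some $w\in W$.
\end{prop}

\begin{proof}
Replace each $\cZ_\eta$ by its connected component containing $F_\eta$. The scaling action on $M$ lifts to these varieties, and it contracts $\cZ_0$ to a point. So $\tX_\zeta$ is the whole zero fibre of $\cZ_\zeta$, and it meets every non-empty closed $\CC^\times$-stable subset. Both loci $\Sigma_\zeta$ in the proof of Lemma~\ref{lem:independent} are therefore empty.

In Lemma~\ref{lem:product}, this means that $H$ is finite and $S/H$ is smooth. A symplectic group contains no pseudo-reflections, so $H$ acts trivially on $S$. Thus $\cZ_\zeta$ is the quotient of a smooth open subset $P\subseteq\mu^{-1}(\z)$, the quotient map is a submersion, and $\omega$ descends to a symplectic form $\omega_\lambda$ on each fibre $p^{-1}(\lambda)$. The relative form has weight two. This proves the first statement, and it shows that $\cZ_\zeta\to\z$ is a $\CC^\times$-equivariant Poisson deformation of $\tX_\zeta$.

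We compute its period map by the argument of Duistermaat and Heckman \cite{DH}. Restriction from $\cZ_\zeta$ to $\tX_\zeta$ is an isomorphism on cohomology, because of the contracting action. Choose a basis $\chi_j$ of $\Theta$ consisting of characters that descend to line bundles, and write $\mu|_P=\sum_j\lambda_j\,d\chi_j$. A smooth connection on $\cL_\zeta(\chi_j)$ gives an invariant one-form $\alpha_j$ on $P$ with $\alpha_j(\xi)=d\chi_j(\xi)$ for $\xi\in\g$. The form $d\alpha_j$ descends, and it represents $\kappa\,c_1(\cL_\zeta(\chi_j))$ for a universal constant $\kappa\neq0$. With the convention $\iota_\xi\omega=d\langle\mu,\xi\rangle$, the closed invariant form
\[
\omega+d\sum_j\lambda_j\alpha_j
\]
is horizontal, so it descends to $\cZ_\zeta$. Its restriction to $p^{-1}(\lambda)$ is $\omega_\lambda+\sum_j\lambda_j\,d\alpha_j$. Its cohomology class vanishes, since $\omega_0$ has positive weight and is therefore exact. Hence the period map is $-\kappa L_\zeta\colon\z\to\mathfrak P$, where $L_\zeta$ is extended $\CC$-linearly.

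The canonical bundle of $\cZ_\zeta$ is trivial, so $H^i(\cZ_\zeta,\cO)=0$ for $i>0$ by Grauert--Riemenschneider vanishing. It follows that $H^0(\cZ_\zeta,\cO)=\CC[\cZ_0]$ is flat over $\z$, and that its formation commutes with base change. Thus the induced Poisson deformation of $Y$ is $\cZ_0\to\z$. Its bracket is determined over $\z^\circ$, so this deformation does not depend on $\zeta$. By (N2), we get $q\circ L_\zeta=q\circ L$. So $\z$ is the union of the finitely many subspaces $\ker(L_\zeta-wL)$ for $w\in W$, and one of them equals $\z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Choose $\zeta\geq\eta$, and take $w$ as in Proposition~\ref{prop:weyl}. The class $wL(\eta)=L_\zeta(\eta)$ is the pullback of an ample class along $\tau\colon\tX_\zeta\to\tX_\eta$. By (N1) and (B2), it is movable on $X$ and its model is $\tX_\eta$. It is unique because an orbit meets a closed Weyl chamber exactly once.

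If $\tX_\eta$ is smooth, then the crepant morphism $\tau$ is an isomorphism, so $wL(\eta)$ lies in the ample cone of $\tX_\eta$. Conversely, if some $W$-conjugate of $L(\eta)$ is ample on a resolution $X'$, then its model is $X'$, so $X'=\tX_\eta$.
\end{proof}

\subsection{Applying the main result to quiver varieties}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
We discard the vertices with $v_i=0$. Then $G=\prod_i\GL(v_i)$ and $\z=\CC^I$, and we apply our results to the moment map $\mu-\lambda$, where $\mu$ is the quadratic moment map. After a perturbation, $\theta$ is general and $\theta\cdot\mathbf u\neq0$ for all dimension vectors $0<\mathbf u\leq\bv$. Then $G$ acts freely on $M^\theta$, so $\mu$ induces a smooth morphism $\cX_\theta\to\z$ with symplectic fibres.

Restrict this family to a line through $0$ and $\lambda$. The scaling action covers an action of positive weight on the line, all of its limits at zero exist, and its fixed locus is proper. In this situation, restriction to any fibre is an isomorphism on rational cohomology \cite[Theorem~B.1 and its proof]{HLRV}. McGerty and Nevins \cite[Theorem~1.2]{MN} proved that $H^*(BG)\to H^*(\M_{0,\theta}(\bv,\bw))$ is surjective. Hence $H^*(BG,\QQ)\to H^*(X,\QQ)$ is surjective too. In particular, $X$ is connected, and $c_1\circ L$ maps $\Theta$ onto $H^2(X,\QQ)$.

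The morphism $X\to Y$ is birational by Proposition~\ref{prop:models}, and $K_X$ is trivial, so it is a crepant resolution. By the relative basepoint-free theorem \cite[Theorem~3.24]{KM}, a numerically trivial line bundle on $X$ has a power that is pulled back from $Y$. So $L$ maps onto $\Pic(X/Y)_\QQ$, and Corollary~\ref{cor:crepant} applies. Every general $\zeta$ is generic by Lemma~\ref{lem:independent}, and the argument above shows that $\M_{\lambda,\zeta}(\bv,\bw)$ is smooth and connected. It therefore equals $\tX_\zeta$.
\end{proof}

\section{Two examples}\label{sec:examples}

\begin{example}[\textbf{A reducible zero fibre}]
Let $G=\GL(2)$ and $N=\Hom(\CC^3,\CC^2)$. Then $V$ consists of the pairs $i\colon\CC^3\to\CC^2$, $j\colon\CC^2\to\CC^3$ with $ij=0$. The map $(i,j)\mapsto ji$ identifies $X_0$ with the fourfold of square-zero $3\times3$ matrices. There are two chambers in $\Theta=\QQ$. In one, semistability means that $i$ is surjective, and in the other it means that $j$ is injective.

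The two quotients are the crepant resolutions $T^*\mathbb{P}^2$ and $T^*(\mathbb{P}^2)^\vee$ of $X_0$. They have Picard rank one, so the linearisation maps are bijective and the hypotheses of \cite[Conjecture~1.7]{BCS} hold. Both resolutions are small, so the origin is an interior wall of $R_C=\Theta$. However, $\operatorname{rk}i+\operatorname{rk}j\leq3$ on $V$, so the two semistable loci are disjoint. Each unstable locus is therefore the whole quotient, and (C2) fails. Walls of this kind are excluded by hypothesis (c) in \cite[Remark~4.9]{BCS}. Theorems~\ref{thm:main} and~\ref{thm:quiver} still apply.
\end{example}

\begin{example}[\textbf{Crepant resolutions that GIT misses}]
Let $G=\SL(2)\times(\CC^\times)^2$ act on $N=(\CC^2)^{\oplus3}\oplus\CC$ by
\[
(g,s,t)\cdot(x,y,z,u)=(sgx,\;tgy,\;gz,\;tu).
\]
Then $T^*N=(\CC^2\otimes E)\oplus T^*\CC$, where $E$ is a six-dimensional orthogonal space with weights $s^{\pm1},t^{\pm1},1,1$. We compare this action with that of $T=(\CC^\times)^3$ on $T^*\CC^5$, where the weights on $\CC^5$ are the columns of the unimodular matrix
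\[
\begin{pmatrix}1&1&0&0&0\\0&0&1&1&0\\1&0&1&0&1\end{pmatrix}.
\]
Write $V_T$ for the zero fibre of the moment map of $T$, and $(a,b,c)$ for a character of $T$. By \cite[\S5]{BCS}, $V_T$ is irreducible, its generic quotients are crepant resolutions, and (C1)--(C3) hold for $T$.

The subgroup $T_0=\{(r,r,1)\}$ acts by scalars on $\CC^4$ and trivially on the last coordinate. We identify $T/T_0$ with $(\CC^\times)^2$ using the characters $s=(1,-1,0)$ and $t=(0,0,1)$. Then $E$ is $\wedge^2\CC^4$ twisted by the character $(-1,-1,-1)$. The affine reduction of $\CC^2\otimes E$ by $\SL(2)$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}(E)$; see \cite{KP}. That of $T^*\CC^4$ by $T_0$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_4$. Both are embedded by the residual moment map. The classical isomorphism $\mathfrak{so}(E)\cong\mathfrak{sl}_4$ therefore gives a $(\CC^\times)^2$-equivariant isomorphism
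\[
V\git\SL(2)\cong V_T\git T_0.
\]
So the quotients of $V$ by $G$ are exactly the quotients of $V_T$ by $T$ with $a+b=0$.

Away from the vertex of the orbit closure, $V$ is a principal $\SL(2)$-bundle over an open subset of the irreducible variety $V_T\git T_0$. Over the vertex lie the tensors $v\otimes e$ with $e$ isotropic, together with a point on one of the axes of $T^*\CC$. This locus has dimension $7$, while every component of $V$ has dimension at least $14-5=9$. Hence $V$ is irreducible. Points over the vertex are unstable when $a\neq0$. So $G$ acts freely on $V^\theta$ whenever $\theta$ is generic for $T$.

The GIT walls for $T$ lie on the six planes spanned by weights, namely
\[
a=0,\qquad b=0,\qquad c=0,\qquad c=a,\qquad c=b,\qquad c=a+b.
\]
The plane $a+b=0$ is not among them, so such $\theta$ exist. If $k$ of the five weights lie off a wall, then its exceptional locus has codimension $k-1$; see \cite[Theorem~6.4]{Kon}. We have $k=2$ for the first two planes and $k=3$ for the others. Using a chamber with $a,b>0$, we may thus identify the movable cone with $\{a,b\geq0\}$. It contains six ample cones, given by $a,b>0$ and one of the conditions
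\[
c<0,\quad 0<c<\min(a,b),\quad a<c<b,\quad b<c<a,\quad \max(a,b)<c<a+b,\quad a+b<c.
\]

The reflecting hyperplanes of $W$ contain the line $a=b=0$. By Proposition~\ref{prop:weyl} for $T$, they meet no GIT chamber. So they are the planes $a=0$ and $b=0$, and $W$ acts on the coordinates $a,b$ by sign changes. The movable conjugate of a class with $a+b=0$ therefore satisfies $a=b$, and every movable class with $a=b$ arises in this way. This plane meets all the ample cones except the third and fourth. By Theorem~\ref{thm:weyl} for $T$, exactly four of the six projective crepant resolutions of $X_0$ are GIT quotients of $V$ by $G$.
\end{example}

\end{document}
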